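\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\f}{\mathbb{F}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\cc}{{\bf c}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\fff}{{F^\ast}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title[The kernel of homology stabilization for $\GL_n$]
{The optimal exponent for the kernel of homology stabilization for $\GL_n$
over an infinite field}
\author{Claude}
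\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an infinite field and $n\ge 3$. We prove that the kernel of
$H_n(\GL_{n-1}(F),\z)\to H_n(\GL_n(F),\z)$ is killed by $(n-1)!/2$. This bound
is optimal for every $n$: it is the exact exponent of the kernel whenever $F$ is
finitely generated over $\q$ of transcendence degree at least $n-2$. For example,
for $n=4$ the kernel is always killed by $3$, and it is nonzero for $\q(x,y)$.
If $F$ contains an algebraically closed field, the kernel is zero for all $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an infinite field. Suslin proved that
$H_i(\GL_{n-1}(F),\z)\to H_i(\GL_n(F),\z)$ is bijective for $i<n$, and that its
cokernel for $i=n$ is the Milnor $K$-group \cite[Thm. 3.4]{S1}. Writing
$\kappa_n(F)$ for the kernel in that degree, we have an exact sequence
\begin{equation}\label{suslin}
0\to\kappa_n(F)\to H_n(\GL_{n-1}(F),\z)\to H_n(\GL_n(F),\z)\to K_n^M(F)\to 0 .
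\end{equation}
The group $\kappa_n(F)$ is trivial for $n\le 2$. In this degree Suslin's
injectivity conjecture says that it is always a torsion group.

This was shown for $n=3$ by Sah \cite{Sah} and Elbaz-Vincent \cite{EV}, for
number fields by Borel and Yang \cite{BY}, and for $n=4$ by Mirzaii \cite{M1}.
Mirzaii worked with the complex
\begin{multline}\label{complex}
H_n(\fff\times\fff\times\GL_{n-2}(F),\z)\overset{\beta_2}{\longrightarrow}
H_n(\fff\times\GL_{n-1}(F),\z)\\
\overset{\beta_1}{\longrightarrow}H_n(\GL_n(F),\z)\to 0,
\end{multline}
in which $\beta_1$ comes from the inclusion and $\beta_2$ is the difference of the
maps that send $(a,b,A)$ to $(b,\diag(a,A))$ and to $(a,\diag(b,A))$. His main
theorem states that \eqref{complex} is exact for $n=4$, that stabilization is then
injective with coefficients in a field of characteristic other than $2$ and $3$,
and that $\kappa_4(F)=0$ if $F$ is algebraically closed. Galatius, Kupers and
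Randal-Williams \cite[Sec. 9]{GKRW} proved injectivity for all $n$, with
coefficients in a field in which $(n-1)!$ is invertible. For integer coefficients,
Mirzaii showed that $2\kappa_3(F)=0$ \cite{M2}, that $\kappa_4(F)[1/6]=0$, and that
$\kappa_n(F)=0$ if $\fff$ is divisible \cite{M3}. He conjectured in \cite{M3} that
$\kappa_n(F)$ vanishes after inverting $(n-1)!$.

We find the least positive integer that kills $\kappa_n(F)$ for all $F$.

\begin{mainthm}
Let $F$ be an infinite field, $n\ge 3$ and $e_n=(n-1)!/2$.
\par{\rm (i)} The group $\kappa_n(F)$ is killed by $e_n$.
\par{\rm (ii)} If $F$ is finitely generated over $\q$ of transcendence degree at
least $n-2$, then $\kappa_n(F)$ has an element of order $e_n$.
\par{\rm (iii)} If $F$ contains an algebraically closed field, then
$\kappa_n(F)=0$.
\end{mainthm}

Thus $H_4(\GL_3(F),\z[1/3])\to H_4(\GL_4(F),\z[1/3])$ is always injective, and
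$3$ has to be inverted already for $F=\q(x,y)$. On the way we show that
\eqref{complex} is exact for every $n\ge 3$ (Corollary \ref{exact}).

In Section 2 we use a vanishing theorem of \cite{GKRW} to express $\kappa_n(F)$
through syzygies among the Steinberg relations. Classes of this kind, and the use
of scalar matrices to bound their order, go back to \cite{M1,M2,M3}. This gives
the bound $(n-1)!$. To gain the factor $2$ we determine in Section 3 all syzygies
modulo $p$, when $F$ contains the $p$-th roots of unity. That section is modelled
on Milnor's computation of $K_\ast^M(F(t))$ \cite{Mil} and on Rudenko's homotopy
invariance theorem with rational coefficients \cite{Ru} (see also \cite{Bo}). It
also uses semi-local simplices, as in Suslin \cite{S5} and Garkusha \cite{Ga}.
Parts (i) and (iii) follow in Section 4. Part (ii) is proved in Section 5 with
motivic Chern classes and a wildly ramified $p$-adic valuation. Two computations
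with polynomials are postponed to Section 6.

We use the following notation. All fields are infinite unless stated otherwise,
$\GL_n=\GL_n(F)$, and homology is integral unless coefficients are shown. For
commuting $g_1,\dots,g_k\in G$, the class $\cc(g_1,\dots,g_k)\in H_k(G)$ is the
image of the standard generator of $H_k(\z^k)$. The $p$-torsion of $A$ is ${}_pA$.
Motivic cohomology is written $H^i(L,\z(j))$, we put
\[
N_j(L)=H^{j-1}(L,\z(j)),
\]
and $\beta$ denotes Bockstein maps. We use the norm residue theorem \cite{Vo} in
this form: if $q$ is invertible in $L$, then $H^i(L,\z/q(j))$ agrees with Galois
cohomology for $i\le j$, and equals $K_j^M(L)/q$ for $i=j$. If $\mu_q\subset L$,
the functors $H^i(L,-)$ on $\z/q$-modules with trivial action are therefore right
exact for all $i$. Hence they are exact, and $K_i^M(L)/q$ is free over $\z/q$.

\section{Homology of $\GL_n$}

Block sum makes $H=\bigoplus_{n,d}H_d(\GL_n)$ a ring, graded commutative with
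respect to $d$. Stabilization is multiplication by the generator $\sigma$ of
$H_0(\GL_1)$. We write
$[a_1\wedge\dots\wedge a_k]=\cc(a_1,\dots,a_k)\in H_k(\GL_1)$.

Let $S$ be the tensor algebra of $\fff$, with generators $(a)$, modulo the
relations $(a)(b)+(b)(a)=0$. A monomial $m=(a_1)\cdots(a_k)$ gives two classes
\[
[m]=[a_1\wedge\dots\wedge a_k]\in H_k(\GL_1),\qquad
\lan m\ran=[a_1]\cdots[a_k]\in H_k(\GL_k),
\]
and both extend additively to $S_k$. The last map of \eqref{suslin} sends
$\lan m\ran$ to the symbol of $m$. Let $R=\ker(S_2\to K_2^M(F))$. It is generated
by the elements $r(x)=(x)(1-x)$, and it contains $(x)(-x)$. Define $S$-linear maps
\begin{align*}
\delta&:R\otimes S_{n-2}\to S_n, & r\otimes m&\mapsto rm,\\
w&:R\otimes S_{n-2}\to H_n(\GL_{n-1}), & r\otimes m&\mapsto [r]\lan m\ran .
\end{align*}
The cokernel of $\delta$ is $K_n^M(F)$. Its kernel $Z_n$ is the group of
\emph{syzygies}.

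\begin{lem}\label{steinberg}
If $g$ and $h=1-g$ lie in $\GL_k$, then $\cc(g,h)=[\det g][\det h]$ in
$H_2(\GL)=H_2(\GL_2)$. In particular $\lan r\ran=\sigma[r]$ for $r\in R$, and
$\lan\delta z\ran=\sigma w(z)$ for $z\in R\otimes S$.
\end{lem}

\begin{proof}
The symbol $\{g,h\}$ is trivial in $K_2$ of the commutative ring $F[g]$. So the
class $\cc(\diag(g,g^{-1},1),\diag(h,1,h^{-1}))$ vanishes in $H_2(\GL(F[g]))$, and
hence in $H_2(\GL)$. Expanded bilinearly, it equals $\cc(g,h)-[\det g][\det h]$.
\end{proof}

Consider the $E_\infty$-algebra ${\bf R}=\bigoplus_n C_\ast(\GL_n)$, graded by
rank, and its quotient ${\bf P}=H_0({\bf R})=\z[\sigma]$. We write $H_{n,d}$ for
homology in rank $n$ and degree $d$. Tensor products of algebras and modules are
derived, and $B{\bf A}=\z\otimes_{\bf A}\z$. The result we need from
\cite[Thm. C and Thm. 6.9]{GKRW} is that $H_{n,d}(B^2{\bf R})=0$ for $d<2n$, and
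that $\bigoplus_nH_{n,2n}(B^2{\bf R})$ is the divided power algebra over $\z$ on
one generator of rank $1$. We use it in the following form.

\begin{lem}\label{cells}
Let ${\bf Y}={\bf P}\otimes_{\bf R}\z$. Then $H_{n,d}({\bf Y})=0$ for $d<2n$.
\end{lem}

\begin{proof}
The homology of $B^2{\bf P}$ is the same divided power algebra. So
$B^2{\bf R}\to B^2{\bf P}$ is bijective on $H_{n,2n}$, and its cone has homology
only in degrees $d\ge 2n+2$. The same bound then holds in positive rank for
$B^2{\bf Y}=B^2{\bf P}\otimes_{B^2{\bf R}}\z$.

Now suppose that $c\ge 0$ and that $B{\bf A}$ lies in degrees $\ge 2n+c+1$ in
each rank $n>0$. Then ${\bf A}$ lies in degrees $\ge 2n+c$. Indeed, by induction
on $n$ the terms of length at least $2$ in the bar construction lie in degrees
$\ge 2n+c+2$. Apply this to $B{\bf Y}$ and then to ${\bf Y}$.
\end{proof}

\begin{prp}\label{presentation}
For $n\ge 2$ we have $\kappa_n(F)=w(Z_n)$. Equivalently, the sequence
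\[
R\otimes S_{n-2}\overset{(w,\delta)}{\longrightarrow}
H_n(\GL_{n-1})\oplus S_n\longrightarrow H_n(\GL_n)\to 0,
\]
with second map $(x,m)\mapsto\sigma x-\lan m\ran$, is exact.
\end{prp}

\begin{proof}
The equivalence and the inclusion $w(Z_n)\subseteq\kappa_n(F)$ follow from
\eqref{suslin} and Lemma \ref{steinberg}. Since $\kappa_2(F)=0$, we may assume
that $n\ge3$ and that the proposition holds for $n-1$.

Let ${\bf I}$ be the fibre of ${\bf R}\to{\bf P}$. Its rank one part ${\bf I}_1$
is the reduced chain complex of $\fff$. Put ${\bf M}={\bf I}_1\otimes{\bf R}$, and
let ${\bf C}$ be the cone of ${\bf M}\to{\bf I}$. By Lemma \ref{cells},
$H_{k,d}({\bf C}\otimes_{\bf R}\z)$ vanishes unless $k\ge2$ and $d\ge 2k-1$. In
rank $2$ it equals $H_{2,d}({\bf C})$. Choose a free abelian group $A$ mapping
onto $H_{2,3}({\bf C})$, and attach the corresponding free cells to ${\bf M}$. We
obtain a cofibre sequence
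\[
A\otimes{\bf R}\to{\bf M}\to{\bf M}',
\]
with $A$ in bidegree $(2,2)$, and a map ${\bf M}'\to{\bf I}$. Its cone ${\bf C}'$
satisfies $H_{k,d}({\bf C}'\otimes_{\bf R}\z)=0$ for $d\le k+1$. The group $A$
maps into the kernel of $H_{2,2}({\bf M})\to H_2(\GL_2)$. By Lemma
\ref{steinberg}, this kernel consists of the elements $\rho-[\rho]\otimes\sigma$,
where $\rho\in\fff\otimes\fff$ has image in $R$.

The module ${\bf C}'$ has a filtration with quotients
$({\bf C}'\otimes_{\bf R}\z)_k\otimes{\bf R}$. By stability, the cone
${\bf R}/\sigma$ has no homology in bidegrees $(k,d)$ with $d<k$. Therefore
$H_{n,n+1}({\bf C}'/\sigma)=0$, and $H_{n,n+1}({\bf M}'/\sigma)$ maps onto
$H_{n,n+1}({\bf I}/\sigma)=H_{n+1}(\GL_n,\GL_{n-1})$. So each element of
$\kappa_n(F)$ is the image of a class in $H_{n-1,n}({\bf M}')$ killed by $\sigma$.
The boundary of this class lies in $A\otimes H_{n-3}(\GL_{n-3})$, where $\sigma$
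is injective. Hence the class lifts to some $x\in H_{n-1,n}({\bf M})$, and
$\sigma x$ comes from $A\otimes H_{n-2}(\GL_{n-2})$.

We have $H_{n-2}(\GL_{n-2})=\lan S_{n-2}\ran+\sigma H_{n-2}(\GL_{n-3})$. After
changing the lift $x$, we may thus assume that
\[
\sigma x=\sum_i(\rho_i-[\rho_i]\otimes\sigma)\lan m_i\ran,\qquad m_i\in S_{n-2}.
\]
Put $x'=x+\sum[\rho_i]\otimes\lan m_i\ran$. Then
$\sigma x'=\sum\rho_i\lan m_i\ran$ lies in $\fff\otimes H_{n-1}(\GL_{n-1})$. In
the K\"unneth formula for $H_{n-1,n}({\bf M})$, all terms other than
$\fff\otimes H_{n-1}(\GL_{n-2})$ involve only groups $H_j(\GL_{n-2})$ with
$j\le n-2$. On these $\sigma$ is bijective, so
$x'\in\fff\otimes H_{n-1}(\GL_{n-2})$.

Now tensor the exact sequence for $n-1$ with $\fff$. We find $a_j\in\fff$ and
$z_j\in R\otimes S_{n-3}$ with $x'=\sum a_j\otimes w(z_j)$ and
$\sum\rho_im_i=\sum a_j\otimes\delta z_j$ in $\fff\otimes S_{n-1}$. Then
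$z=\sum(a_j)z_j-\sum\rho_i\otimes m_i$ lies in $Z_n$, and the image of $x$ in
$H_n(\GL_{n-1})$ is $w(z)$.
\end{proof}

\begin{cor}\label{exact}
The complex \eqref{complex} is exact for all $n\ge3$.
\end{cor}

\begin{proof}
Let $C$ be the cokernel of $\beta_2$, and let $\iota:H_n(\GL_{n-1})\to C$ come
from the second factor. The rule
$(a_1)\cdots(a_n)\mapsto[a_1]\times[a_2]\cdots[a_n]$ defines a map $j:S_n\to C$,
because $\beta_2([a]\times[b]\times x)=-[b]\times[a]x-[a]\times[b]x$.

Apply $\beta_2$ to the homology of $\fff\times1\times\GL_{n-2}$. This shows that
the map $H_n(\fff\times\GL_{n-2})\to C$ given by stabilizing the second factor
equals block sum followed by $\iota$. By the K\"unneth formula and stability, the
images of $\iota$ and $j$ therefore generate $C$. For $z=r\otimes(a)m$ we also get
\[
j(\delta z)=[a]\times\sigma[r]\lan m\ran=\iota w(z).
\]
By Proposition \ref{presentation}, $\iota$ and $j$ combine to a surjection
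$H_n(\GL_n)\to C$, which is a section of the map induced by $\beta_1$.
\end{proof}

For $a\in\fff$, scalar multiplication $\fff\times\GL_n\to\GL_n$ and the class
$[a]$ give an operator $D_a:H_d(\GL_n)\to H_{d+1}(\GL_n)$. It is an odd derivation
of $H$, with $D_a\sigma=[a]$ and $D_a[m]=[(a)m]$.

\begin{lem}\label{psi}
For $n\ge2$ there is a homomorphism $\Psi_n:\ext^n\fff\to H_n(\GL_{n-1})$ such
that
\par{\rm (i)} $\Psi_n(\delta z)=(-1)^n(n-1)!\,w(z)$ for all $z\in R\otimes S_{n-2}$;
\par{\rm (ii)} $\Psi_n(a_1\wedge\dots\wedge a_{n-1}\wedge-1)=0$ if $n\ge3$.
\end{lem}

\begin{proof}
Let $m=(a_1)\cdots(a_n)$. For a partition $P=\{B_1,\dots,B_k\}$ of
$\{1,\dots,n\}$, let $m_{B_i}$ be the product of the letters indexed by $B_i$. Put
$[m]_P=\pm[m_{B_1}]\cdots[m_{B_k}]$, with the sign of the permutation of the
letters. Define
\begin{align*}
\Psi_n(m)&=\sum_{|P|<n}(-1)^{|P|-1}(|P|-1)!\,\sigma^{n-1-|P|}[m]_P,\\
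\ell_n(m)&=\sigma\Psi_n(m)+(-1)^{n-1}(n-1)!\,\lan m\ran .
\end{align*}
These expressions are multilinear and antisymmetric. Suppose that $a_1=a_2$. The
terms of $\Psi_n(m)$ with $1$ and $2$ in one block vanish. If $\{1\}$ and $\{2\}$
are both blocks, then $2[m]_P=0$ and $|P|\ge3$, so the term vanishes again. The
other terms cancel in pairs. Hence $\Psi_n$ is defined on $\ext^n\fff$. The
Leibniz rule gives, for $m\in S_{n-1}$,
\begin{equation}\label{recursion}
\begin{split}
\Psi_n((a)m)&=D_a\ell_{n-1}(m)-(n-1)[a]\Psi_{n-1}(m),\\
\ell_n((a)m)&=\sigma D_a\ell_{n-1}(m)-(n-1)[a]\ell_{n-1}(m).
\end{split}
\end{equation}
For $r\in R$ we have $\Psi_2(r)=[r]$ and $\ell_2(r)=0$. So (i) follows by
induction.

For (ii) we first take $n=3$. Let $s\in\GL_2$ be the transposition matrix. Since
$2[-1]=0$ and $\sigma[-1]=\cc(s)$, we have $\ell_2((b)(-1))=D_b\cc(s)$. By
\eqref{recursion},
\[
\Psi_3(a\wedge b\wedge-1)=\cc(aI_2,bI_2,s).
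\]
This class comes from the analogous class in $H_3(G)$, where
$G=(\z^2\times\z^2)\rtimes\Sigma_2$. That class is killed by $2$ and maps to zero
in $H_3(\Sigma_2)$. For the $\Sigma_2$-module $M=\z^2\times\z^2$, the modules
$\ext^1M$ and $\ext^3M$ are free, and $\ext^2M$ is a sum of free modules and sign
modules. Thus $H_2(\Sigma_2,M)=H_1(\Sigma_2,\ext^2M)=0$, and
$H_0(\Sigma_2,\ext^3M)$ is torsion free. By the Lyndon--Hochschild--Serre spectral
sequence, the kernel of $H_3(G)\to H_3(\Sigma_2)$ is torsion free. So our class
vanishes. Then $\ell_3((a)(b)(-1))=0$ as well, and \eqref{recursion} gives (ii)
for all $n\ge 3$.
\end{proof}

Let $T=\bigoplus T_n\subseteq R\otimes S$ be the submodule generated by the
syzygies
\[
r\otimes r'-r'\otimes r\quad(r,r'\in R),\qquad
\theta(x)=r(x)\otimes(-x)+(x)(-x)\otimes(1-x).
\]

\begin{lem}\label{standard}
We have $w(T)=0$.
\end{lem}

\begin{proof}
The first generator maps to $\sigma([r][r']-[r'][r])=0$. For the second, let
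$g=\left(\begin{smallmatrix}0&x\\1&0\end{smallmatrix}\right)$. By Lemma
\ref{steinberg}, $\cc(g,1-g)=[-x][1-x]$. Since $xI_2=g^2$, the operator $D_x$
kills this class. Hence
\[
[x\wedge-x][1-x]=[-x][x\wedge(1-x)],
\]
and $w(\theta(x))=2[x\wedge-x][1-x]=0$.
\end{proof}

\section{Milnor $K$-groups}

In this section $p$ is a prime, and $X^p-1$ splits in every field considered.
Characteristic $p$ is allowed, and for $p=2$ there is no condition. Let $\zeta$
generate $\mu_p(F)$, so $\zeta=1$ in characteristic $p$. By \cite{S3},
\begin{equation}\label{torsion}
{}_pK_2^M(F)=\{\zeta,\fff\}.
\end{equation}

Let $O$ be a semi-local $F$-algebra. Write $V=O^\ast/p$ additively, and put
$\epsilon=(-1)\in V$. Let $\Lambda=\Lambda(V)$ be the tensor algebra of $V$ modulo
the relations $u(u+\epsilon)=0$. For odd $p$ this is the exterior algebra. We use
two elementary properties.
\begin{itemize}
\item[(a)] If $V=V'\oplus\f_pu$ and $\epsilon\in V'$, then
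$\Lambda(V)=\Lambda(V')\oplus u\Lambda(V')$.
\item[(b)] For a subspace $U\subseteq V$ we have $\Lambda/U\Lambda=\Lambda(V/U)$.
The kernel of $U\otimes\Lambda\to\Lambda$ is generated by the elements
$u\otimes(u+\epsilon)$ with $u\in U$.
\end{itemize}
For the last claim, note that the annihilator of a nonzero $u\in V$ is
$(u+\epsilon)\Lambda$, and that the given elements span all
$u\otimes u'+u'\otimes u$. Then use induction on $\dim U$.

Let $\bar R\subseteq\Lambda_2$ be spanned by the $r(x)$ with $x,1-x\in O^\ast$.
For $n\ge3$ put $P_n=\bar R\otimes\Lambda_{n-2}$. Let $P_2$ be the $\f_p$-vector
space with generators $\{x\}_2$, for the same $x$, and relations
\begin{gather*}
\{x\}_2+\{x^{-1}\}_2=0,\qquad \{x\}_2+\{1-x\}_2=0,\\
\{x\}_2-\{y\}_2+\Big\{\frac yx\Big\}_2-\Big\{\frac{1-x^{-1}}{1-y^{-1}}\Big\}_2
+\Big\{\frac{1-x}{1-y}\Big\}_2=0\qquad(x-y\in O^\ast).
\end{gather*}
The elements $r(x)$ satisfy these relations \cite[1.1]{S4}. So for $n\ge2$ we have
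an exact sequence
\begin{equation}\label{four}
0\to\bar Z_n(O)\to P_n(O)\overset{\delta}{\to}\Lambda_n(O)\to K_n^M(O)/p\to0,
\end{equation}
which defines $\bar Z_n$. Let $\bar T=\bigoplus\bar T_n$ be the submodule of
$\bar R\otimes\Lambda$ generated by all $r\otimes r'-r'\otimes r$ and all
$r(x)\otimes(-x)$. Thus $\bar T_2=0$ and $\bar T_n\subseteq\bar Z_n$.

\begin{thm}\label{syzygy}
For all $n\ge2$ we have $\bar Z_n(F)=\bar T_n(F)$.
\end{thm}

Let $O^i$ be the semi-local ring of the algebraic simplex $\Delta_F^i$ at its
vertices. These rings form a simplicial ring $O^\bullet$, and $O^1\subset F(t)$
consists of the functions regular at $0$ and $1$.

\begin{lem}\label{deform}
Every element of $\bar Z_n(F)$ has the form $z(1)-z(0)$ with $z\in\bar Z_n(O^1)$.
\end{lem}

\begin{proof}
Evaluate all functors on $O^\bullet$. We must show that $\pi_0\bar Z_n=0$. By
\eqref{four}, it suffices to show that $\pi_0P_n$, $\pi_1\Lambda_n$ and
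$\pi_2(K_n^M/p)$ vanish.

The unit $1+(a-1)t$ joins $1$ to $a$. Hence $\pi_0$ vanishes on $V$, on $P_n$ for
$n\ge3$, and on the kernel of $V^{\otimes n}\to\Lambda_n$. By the K\"unneth
formula $\pi_1V^{\otimes n}=0$, so $\pi_1\Lambda_n=0$. In $\pi_0P_2$ the function
$x+(y-x)t$ identifies $\{x\}_2$ with $\{y\}_2$. The five-term relation then shows
that their common value is zero.

By \cite[Sec. 2]{S5}, the motivic complex $\z(n)$ evaluated on $O^\bullet$ is
acyclic. This gives a first quadrant spectral sequence
\[
E^2_{i,j}=\pi_iH^{n-j}(O^\bullet,\z/p(n))\Rightarrow0,
\]
so $E^2_{2,0}$ embeds in $E^2_{0,1}$. By \cite{Ke},
$H^n(O^i,\z/p(n))=K_n^M(O^i)/p$, and hence $E^2_{2,0}=\pi_2(K_n^M/p)$. The group
$E^2_{0,1}$ is a quotient of $H^{n-1}(F,\z/p(n))$. In characteristic $p$ the
latter is zero \cite{GL}. Otherwise it equals $\mu_p\otimes K_{n-1}^M(F)$, and we
deform one entry of each symbol to $1$. Thus $E^2_{0,1}=0$.
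\end{proof}

Let $\pi\in F[t]$ be monic and irreducible of degree $d$, and put $E=F[t]/\pi$.
The rule $\pi^iu\mapsto\bar u$, for $u$ a unit at $\pi$, defines a ring map
$s_\pi:\Lambda(F(t))\to\Lambda(E)$. It sends $r(x)$ to $r(\bar x)$ if
$\bar x\ne0,1,\infty$, and to zero otherwise. Hence it preserves $\bar R$ and
$\bar T$.

The same formula defines $s_\pi$ on $P_2$. To see this, view the five-term
relation as the alternating sum of the cross-ratios of five points of
$\mathbb P^1$, and note that the class of a cross-ratio is antisymmetric in its
four points. If some term has a value other than $0,1,\infty$ at $\pi$, choose a
coordinate in which its four points have distinct reductions. Then the relation
reduces either to a five-term relation or to two terms that cancel.

Well-order the monic irreducible polynomials compatibly with degree. Let
$A_<\subset F(t)^\ast$ be generated by $\fff$ and the irreducibles before $\pi$.
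Put
\[
V_<=A_</p,\qquad V_\le=V_<\oplus\f_p(\pi),\qquad U=\ker(s_\pi|_{V_<}).
\]
Let $\Lambda_<$ and $\Lambda_\le$ be the subalgebras of $\Lambda(F(t))$ generated
by $V_<$ and $V_\le$. Let $\bar R_<$ and $\bar R_\le$ be their intersections with
$\bar R(F(t))$. Call $u\in A_<$ \emph{good} if $u=1$ or $1-u\in\pi A_<$. Let
$G\subseteq\bar R_\le$ be spanned by the $r(u)$ with $u\ne1$ good.

\begin{lem}\label{key1}
{\rm (i)} The good elements span $U$. Taking the coefficient of $(\pi)$ gives an
isomorphism $\bar R_\le/\bar R_<\simeq U$, which sends $r(u)$ to $-(u)$ for good
$u$. In particular $\bar R_\le=\bar R_<+G$.
\par{\rm (ii)} If $\bar Z_2(E)=0$, then the kernel of
$s_\pi:\bar R_\le\to\bar R(E)$ is $G$.
\end{lem}

\begin{lem}\label{key2}
For every $u\in U$, the element $u\otimes(u+\epsilon)$ of $U\otimes V_<$ is a
linear combination of elements $(u')\otimes(-u')$ with $u'$ good.
\end{lem}

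These two lemmas are proved in Section 6.

\begin{proof}[Proof of Theorem \ref{syzygy}]
We use induction on $n$, for all fields at once. It suffices to prove that
\begin{equation}\label{constant}
\bar Z_n(F(t))=\bar Z_n(F)+\bar T_n(F(t)).
\end{equation}
Indeed, the elements $z(1)-z(0)=s_{t-1}z-s_tz$ of Lemma \ref{deform} then lie in
$\bar T_n(F)$.

Let $n=2$. Represent an element of $\bar Z_2(F(t))$ by an element $\xi$ of the
pre-Bloch group of $F(t)$, which is defined over $\z$ by the five-term relation
alone. The map $\delta$ from this group to $S_2$ sends $\{x\}_2+\{x^{-1}\}_2$ to
$(x)(-x)$. So we may assume that $\delta\xi=p\eta$ with $\eta\in S_2$. By
\eqref{torsion}, $\eta=(\zeta)(a)+\delta\xi'$ for some $a$ and $\xi'$. Then
$\xi-p\xi'$ lies in the Bloch group of $F(t)$, which equals that of $F$
\cite[Cor. 5.6]{S4}. This proves \eqref{constant}.

Let $n\ge3$, and let $z\in\bar R_\le\otimes\Lambda_\le$ be a syzygy of degree $n$.
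We show that modulo $\bar T$ it lies in $\bar R_<\otimes\Lambda_<$. Since the
irreducibles are well-ordered, repeating this moves any syzygy into $\bar Z_n(F)$.

Write $z=z_0+(\pi)z_1$ with $z_0,z_1\in\bar R_\le\otimes\Lambda_<$. Modulo
$\bar T$, and at the cost of changing $z_0$, we may change $z_1$ by any element of
\begin{equation}\label{moves}
G\otimes\Lambda_<\ +\ \bar R_<\otimes U\Lambda_<\ +\
\big(\bar T\cap(\bar R_<\otimes\Lambda_<)\big).
\end{equation}
For the first summand use $r(u)\otimes(u-1)=-r(1-u)\otimes(u-1)\in\bar T$ with
$u$ good. For the second use $r\otimes r(u)-r(u)\otimes r$ with $u$ good and
$r\in\bar R_<$.

By Lemma \ref{key1}(i) we may first arrange that
$z_1\in\bar R_<\otimes\Lambda_<$. The coefficient of $(\pi)$ in $\delta z=0$ then
shows that $\delta z_1\in U\Lambda_<$. So $\delta s_\pi z_1=0$, and
$s_\pi z_1\in\bar T_{n-1}(E)$ by induction. The generators of $\bar T(E)$ lift to
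the third summand of \eqref{moves}, by lifting elements of $E$ to polynomials of
degree less than $d$. Hence we may assume that $s_\pi z_1=0$. By Lemma
\ref{key1}(ii) and (b), $z_1$ now lies in the sum of the first two summands. So we
may assume that $z_1=0$.

The image of $z=z_0$ in
$(\bar R_\le/\bar R_<)\otimes\Lambda_<=U\otimes\Lambda_<$ maps to zero in
$\Lambda_<$. By (b) and Lemma \ref{key2}, it is a sum of elements
$(u)\otimes(-u)m$ with $u\ne 1$ good and $m\in\Lambda_<$. These are the images of
the elements $-r(u)\otimes(-u)m$ of $\bar T$. Subtracting them moves $z$ into
$\bar R_<\otimes\Lambda_<$.
\end{proof}

\begin{cor}\label{integral}
For $n\ge3$ we have $Z_n\subseteq T_n+p(R\otimes S_{n-2})$.
\end{cor}

\begin{proof}
By \eqref{torsion}, ${}_pS_2$ maps onto ${}_pK_2^M(F)$, so $R/p$ embeds in
$S_2/p$. For odd $p$ we have $S/p=\Lambda$ and $R/p=\bar R$, and $T$ maps onto
$\bar T$. So Theorem \ref{syzygy} applies directly.

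For $p=2$, the ring $S/2$ is the symmetric algebra of $V$. The elements
$u(u+\epsilon)$ form a subspace $J\subseteq R/2$ with quotient $\bar R$, and
$\Lambda$ is the quotient of $S/2$ by the ideal they generate. By Theorem
\ref{syzygy}, a syzygy modulo $2$ is congruent modulo $T$ to an element of
$J\otimes(S/2)+(R/2)\otimes J(S/2)$. Using the elements
$r\otimes r'-r'\otimes r$ we move it into $J\otimes(S/2)$. If the $u_i$ form a
basis of a complement of $\f_2\epsilon$ in $V$, then the $u_i^2+\epsilon u_i$
form a basis of $J$ and a regular sequence. So all syzygies in $J\otimes(S/2)$ are
generated by elements $r\otimes r'-r'\otimes r$.
\end{proof}

\section{The upper bound}

\begin{thm}\label{upper}
For $n\ge3$ the group $\kappa_n(F)$ is killed by $e_n=(n-1)!/2$.
\end{thm}

\begin{proof}
Let $z\in Z_n$. By Corollary \ref{integral} with $p=2$, we can write
$z=z_0+2z'$ with $z_0\in T_n$. Then $2\delta z'=0$. Lemmas \ref{standard} and
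\ref{psi}(i) give
\[
e_nw(z)=(n-1)!\,w(z')=(-1)^n\Psi_n(\delta z').
\]
The group $\fff$ is a filtered union of groups $\z^k\times\mu$ with $\mu$ finite
cyclic. Hence every element of ${}_2\ext^n\fff$ has the form $\omega\wedge-1$.
So $\Psi_n(\delta z')=0$ by Lemma \ref{psi}(ii). Now apply Proposition
\ref{presentation}.
\end{proof}

\begin{cor}
For $B=\z[1/(n-1)!]$, the map $H_n(\SL_{n-1},B)_{\fff}\to H_n(\SL_n,B)_{\fff}$ is
injective.
\end{cor}

\begin{proof}
The kernel and cokernel of $\fff\times\SL_{n-1}\to\GL_{n-1}$, $(a,A)\mapsto aA$,
are abelian groups killed by $n-1$. So, as in \cite[Sec. 2]{M1},
$H_n(\SL_{n-1},B)_{\fff}$ is a summand of $H_n(\GL_{n-1},B)$. The latter embeds in
$H_n(\GL_n,B)$ by Theorem \ref{upper}.
\end{proof}

The next lemma is a known weight argument; compare the more general results of
Colliot-Th\'el\`ene and Schreieder \cite{CTS}.

\begin{lem}\label{weights}
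Let $L$ contain an algebraically closed field, and let $p$ be a prime invertible
in $L$. Then $N_j(L)$ is $p$-divisible.
\end{lem}

\begin{proof}
A class $x\in N_j(L)$ comes from a smooth variety $X$ over a finite field or a
number field $k$, through a map ${\rm Spec}\,L\to X_{\bar k}$. Its image in
$H^{j-1}_{\text{\'et}}(X_{\bar k},\z_p(j))$ is Galois invariant. The weights of
this group are at most $-2$ \cite{De}, so the image is killed by some $p^r$. Thus
the reduction of $x$ lies in the kernel of
$H^{j-1}(L,\z/p(j))\to H^{j-1}(L,\z/p^{r+1}(j))$. This map is injective by the
norm residue theorem, so $x\in pN_j(L)$.
\end{proof}

\begin{thm}\label{geometric}
If $F$ contains an algebraically closed field, then $\kappa_n(F)=0$ for all $n$.
\end{thm}

\begin{proof}
Let $n\ge3$. By Theorem \ref{upper}, it suffices to show that $\kappa_n(F)$ is
$p$-divisible for each prime $p$. Write $z\in Z_n$ as $z_0+pz'$ with
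$z_0\in T_n$. We will change $z'$ by elements killed by $p$ so that $\delta z'=0$.
Then $w(z)=pw(z')\in p\kappa_n(F)$.

We have $\delta z'\in{}_pS_n$. Reducing again to subgroups $\z^k\times\mu$ of
$\fff$, one sees that ${}_pS_n$ is generated by the multiples of $(\zeta)$ and, if
$p=2$, of the elements $(a)(-a)$. The latter lie in ${}_2R$. So we may assume that
$\delta z'=(\zeta)m$. In characteristic $p$ we are done.

Otherwise the Bockstein of $\zeta\otimes m\in H^{n-1}(F,\z/p(n))$ is, up to sign,
the symbol of $(\zeta)m$, which is zero. By Lemma \ref{weights},
$\zeta\otimes m=0$. Hence $m=pm'+\delta z''$ for some $m'$ and $z''$. Replace $z'$
by $z'-(\zeta)z''$.
\end{proof}

\section{Finitely generated fields}

In this section fields have characteristic zero, $n\ge3$, and $p$ is any prime.
The motivic Chern classes \cite{Gi,Pu} give morphisms
\[
c_j:C_\ast(\GL(L))\to\z(j)(L)[2j]
\]
in the derived category of abelian groups, and so maps
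$H_d(\GL(L))\to H^{2j-d}(L,\z(j))$. They satisfy the Whitney formula, and $c_j$
is zero on $C_\ast(\GL_{j-1}(L))$. For $m\in S_k$, the class $c_k\lan m\ran$ is
the symbol of $m$ up to sign, and $c_j\lan m\ran=0$ for $j\ne k$.

We also use the Newton classes $\chi_j=(-1)^{j-1}jc_j+(\text{products})$. On
classes carried by a suspension the products vanish. On $K$-theory one has
\begin{equation}\label{newton}
\chi_j(xy)=\sum_i\binom ji\chi_i(x)\chi_{j-i}(y),
\end{equation}
where $y$ may have finite coefficients. In particular, for $m\in K_k^M(L)$ we have
$\chi_k(m)=\pm k!\,m$ and $\chi_j(m)=0$ for $j\ne k$.

\begin{lem}\label{onto}
The map $c_n:H_{n+1}(\GL_n)\to N_n(F)$ factors through a homomorphism
$\bar c:H_{n+1}(\GL_n,\GL_{n-1})\to N_n(F)$ which is surjective modulo $p$.
\end{lem}

\begin{proof}
Choose a factorization $\bar c$ of the morphism $c_n$ through
$C_\ast(\GL_n,\GL_{n-1})$. By \eqref{suslin} it is an isomorphism on $H_n$.
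Comparing Bockstein sequences, we see that it suffices to prove that
\[
c_n:H_{n+1}(\GL_n,\z/p)\to H^{n-1}(F,\z/p(n))
\]
is onto. Here we may replace $\GL_n$ by $\GL$, since $c_n$ kills
$\lan S_{n+1}\ran$. By the Whitney formula, the images of the maps $c_j$ then form
a $K_\ast^M(F)$-submodule of $\bigoplus_jH^{j-1}(F,\z/p(j))$.

Let $F'=F(\mu_p)$. By corestriction, the latter module is a quotient of
$\mu_p\otimes K_\ast^M(F')$. The $K_\ast^M(F)$-module $K_\ast^M(F')$ is generated
in degrees less than $[F':F]$ \cite[I.5]{BT}. So we need only treat $j<p$. Let
$b\in K_2(F',\z/p)$ be a Bott element. By \eqref{newton},
$\chi_j(mb)=\pm j!\,m\chi_1(b)$ for $m\in K_{j-1}^M(F')$. Hence $c_j$ maps
$K_{j+1}(F',\z/p)$ onto $H^{j-1}(F',\z/p(j))$. Since $p\nmid[F':F]$, taking Galois
invariants gives the same for $F$.
\end{proof}

For an infinite loop space $X$, call a homomorphism $f$ defined on $H_d(X)$
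\emph{primitive} if it kills the image of
\[
{\rm sum}_\ast-{\rm pr}_{1\ast}-{\rm pr}_{2\ast}:H_d(X\times X)\to H_d(X).
\]

\begin{lem}\label{soft}
For $d\ge1$ there is an integer $M_d>0$ with the following property. If $X$ is a
connected infinite loop space and a primitive homomorphism $f$ on $H_d(X)$ kills
the Hurewicz image, then $M_df=0$.
\end{lem}

\begin{proof}
Let $QX=\Omega^\infty\Sigma^\infty X$, and let $D\subseteq H_d(QX)$ be the image
of ${\rm sum}_\ast-{\rm pr}_{1\ast}-{\rm pr}_{2\ast}$. The May--Milgram filtration
of $QX$ has the $(k-1)$-connected quotients $(X^{\wedge k})_{h\Sigma_k}$. By
transfer, $k!$ times any homology class of the $k$-th quotient comes from
$X^{\wedge k}$. Hence $M'=\prod_{k\le d}k!$ kills $H_d(QX)/(H_d(X)+D)$. The
homology suspension $H_d(QX)\to H_d(X)$ kills $D$ and is the identity on
$H_d(X)$. So $M'$ times its kernel lies in $D$.

Let $M''$ be the product of the orders of the stable stems $\pi_i^s$ for $0<i<d$.
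For $z\in H_d(X)$, the class $M''z$ is the stable Hurewicz image of some
$x\in\pi_d(QX)$. Writing $h$ for the Hurewicz map of $QX$, we get
$M'(h(x)-M''z)\in D$. Apply the structure map $QX\to X$ and then $f$. This gives
$M'M''f(z)=0$.
\end{proof}

Call an element of $N_n(L)$ \emph{decomposable} if it is a sum of elements of the
following two kinds:
\begin{itemize}
\item $ax$, with $a\in L^\ast$ and $x\in N_{n-1}(L)$;
\item $\beta(xy)$, with $x\in H^{i-1}(L,\z/p^r(i))$ and
$y\in H^{j-1}(L,\z/p^r(j))$, where $i,j,r\ge1$ and $i+j=n$.
\end{itemize}
The next result is an integrality statement for $c_n$. Its factor $2$ is the order
of the first Postnikov invariant of connective complex $K$-theory $ku$.

\begin{prp}\label{integrality}
There are a power $q\ge4$ of $p$, divisible by the $p$-part of $e_n$, and a number
field $k_0\supset\mu_q$ with the following property. If $L\supseteq k_0$ and
\[
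\lambda:H^{n-1}(L,\z/q(n))\to\z/q
\]
kills the reductions of all decomposable elements, then $\lambda c_n$ maps
$H_{n+1}(\GL(L))$ into $e_n(\z/q)$.
\end{prp}

\begin{proof}
Take $q\ge4$ divisible by the $p$-part of $nM_{n+1}e_n$.

{\bf Step 1.} We choose $k_0$. By Suslin's theorems \cite{S2}, the $K$-theory
spectrum satisfies ${\bf K}(\bar\q)/q\simeq ku/q$. Choose a finite spectrum
${\bf E}$ and a map ${\bf E}\to ku/q$ that is bijective on homotopy in degrees
$\le n+2$. This map factors through ${\bf K}(k_0)/q$ for some number field
$k_0\supset\mu_q$. For $2i\le n+2$, let $b_i\in K_{2i}(k_0,\z/q)$ be the image of
the standard generator of $\pi_{2i}{\bf E}=\z/q$. For $j\ne i$, the class
$\chi_j(b_i)\in H^{2j-2i}(k_0,\z/q(j))$ dies over $\bar\q$. After enlarging $k_0$,
we may assume that it is zero for all $j\le n$ with $j\ne i$. Put
$\tau=\chi_1(b_1)\in\mu_q$.

{\bf Step 2.} We construct a primitive homomorphism on $H_{n+1}(X)$, where
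$X=B\GL(L)^+$. The motivic spectral sequence for $K_\ast(L,\z/q)$ is a spectral
sequence of $K_\ast^M(L)$-modules \cite{FS}. Its initial term is
$\bigoplus_iK_\ast^M(L)\otimes\mu_q^{\otimes i}$. The class $b_i$ represents a
generator of $\mu_q^{\otimes i}$, as one sees over $\bar\q$. So all elements of
total degree $\le n+2$ are permanent cycles, and
\begin{equation}\label{basis}
K_d(L,\z/q)=\bigoplus_i\big(K^M_{d-2i}(L)/q\big)b_i\qquad(d\le n+1).
\end{equation}
Choose homogeneous elements $m\in K_\ast^M(L)$ that form a basis modulo $q$. By
\eqref{basis}, multiplication by these elements gives a map
\[
\bigvee_m\Sigma^{|m|}{\bf E}\to{\bf K}(L)/q
\]
that is an equivalence on Postnikov sections through degree $n+1$.

The first Postnikov invariant of $ku$ is killed by $2$. Hence there is a map
$ku\to\Sigma^2H\z$ of degree $2$ on $\pi_2$. Use its reduction modulo $q$ on the
summands with $|m|=n-1$, and the zero map on the others. We get a map of spectra
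${\bf K}(L)\to\Sigma^{n+1}H(K_{n-1}^M(L)/q)$, and so a primitive homomorphism
\[
\phi:H_{n+1}(X)\to K_{n-1}^M(L)/q .
\]
If $x\in K_{n+1}(L)$ reduces to $\sum m_ib_i$, then $\phi(x)=2m_1$. By
\eqref{newton} and Step 1, $nc_n(x)=\pm\chi_n(x)=\pm n!\,\tau m_1$ modulo $q$.
For a suitable sign, therefore, $n$ times
\[
f=\lambda c_n\mp e_n\lambda(\tau\phi)
\]
kills the Hurewicz image.

{\bf Step 3.} We show that $\lambda c_n$ is primitive. By the Whitney formula, we
must check that $\lambda$ kills the image of
\[
H_{n+1}\big(\z(i)(L)[2i]\otimes^{\bf L}\z(j)(L)[2j]\big)\to N_n(L),
\qquad i+j=n,\quad i,j\ge1 .
\]
The homology of $\z(i)(L)[2i]$ begins with $K_i^M(L)$ in degree $i$ and $N_i(L)$
in degree $i+1$. So the image is generated by $K_i^M(L)N_j(L)$, by
$N_i(L)K_j^M(L)$, and by the Bocksteins of products that represent the Tor term
of the K\"unneth formula. These are decomposable or have order prime to $p$.

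Thus $f$ is primitive, and $nM_{n+1}f=0$ by Lemma \ref{soft}. By the choice of
$q$, the values of $f$ lie in $e_n(\z/q)$. The same then holds for $\lambda c_n$.
\end{proof}

\begin{prp}\label{functional}
Let $F$ be finitely generated over $\q$ of transcendence degree at least $n-2$.
Let $q\ge4$ be a power of $p$, and let $k_0\supset\mu_q$ be a number field. Then
there are a field $L$ containing $F$ and $k_0$, a homomorphism
$\lambda:H^{n-1}(L,\z/q(n))\to\z/q$ that kills the reductions of all decomposable
elements, and an element $\eta\in N_n(F)$ such that $\lambda(\eta)$ is a unit.
\end{prp}

\begin{proof}
Put $m=n-2$ and $Q=q^2$.

{\bf Step 1. The field $L$.} Choose a subfield $F_0$, algebraically closed in
$F$, over which $F$ has transcendence degree $m$. Write $F=F_0(X)$, where $X$ is
an affine variety with an \'etale map $z=(z_1,\dots,z_m):X\to\mathbb A^m$. Embed
$F_0$ and $k_0$ in $\bar\q_p$, and let $v$ be the valuation of $\bar\q_p$ with
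$v(p)=1$. Let $\bar F_0\subset\bar\q_p$ be the algebraic closure of $F_0$. Choose
a finite extension $\hat k$ of $\q_p$ that contains $F_0$ and $k_0$ and has
$X(\hat k)\ne\emptyset$. Put
\[
k=\hat k\cap\bar F_0,\qquad L=F\otimes_{F_0}k,\qquad
\bar F=F\otimes_{F_0}\bar F_0 .
\]
By Krasner's lemma,
$\Gamma={\rm Gal}(\bar F/L)={\rm Gal}(\bar F_0/k)$ equals
${\rm Gal}(\bar\q_p/\hat k)$.

The set $z(X(\hat k))$ is open, so it contains a point $a\in k^m$ with
$\q_p(a_1)=\hat k$. Choose $N$ so large that a local inverse of $z$ converges on
the polydisc $v(z_i-a_i)\ge N$, and that $v(a_1'-a_1)<N$ for every other conjugate
$a_1'$ of $a_1$ over $\q_p$. Put $t_i=(z_i-a_i)/p^N\in L$. Power series expansion
embeds $L$ in the fraction field of the Tate algebra
$\hat k\lan t_1,\dots,t_m\ran$. It embeds $\bar F$, compatibly with $\Gamma$, in
the fraction field of $\hat k\lan t_1,\dots,t_m\ran\otimes_{\hat k}\bar\q_p$.

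{\bf Step 2. A valuation.} Let $\varpi_0\in k$ be a uniformizer, and choose
$\varpi_i\in\bar F_0$ with $\varpi_i^Q=\varpi_{i-1}$ for $1\le i\le m$. Extend $v$
by
\[
v\Big(\sum_\alpha c_\alpha t^\alpha\Big)
=\min_\alpha v(c_\alpha\varpi_1^{\alpha_1}\cdots\varpi_m^{\alpha_m}).
\]
This valuation is $\Gamma$-invariant. Its residue field is
$\bar\f_p(x_1,\dots,x_m)$, where $x_i$ is the residue of $t_i/\varpi_i$. The group
$\Gamma$ fixes each $x_i$, because $p$-power roots of unity reduce to $1$.

Let $\ord$ be the valuation of the residue field that assigns to a polynomial the
lexicographically least exponent in its expansion in $x_1-1,\dots,x_m-1$. For
$f\in\bar F^\ast$, choose a constant $c$ with $v(c)=v(f)$, and let
$\nu(f)\in\z^m$ be $\ord$ of the residue of $f/c$. Then $\nu$ is a
$\Gamma$-invariant homomorphism. We claim that
\begin{equation}\label{divisible}
\nu(L^\ast)\subseteq Q\z^m .
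\end{equation}
For a series with coefficients in $\hat k$, the exponents of the dominant terms
are congruent modulo the lattice $\{\alpha:\sum\alpha_iQ^{-i}\in\z\}$. In terms of
the standard basis ${\bf e}_i$ of $\z^m$, this lattice has the basis $Q{\bf e}_1$
and $Q{\bf e}_i-{\bf e}_{i-1}$ for $i\ge2$. So the residue of $f/c$ is a Laurent
monomial in the $x_i$ times a polynomial in
\[
x_1^Q-1=(x_1-1)^Q,\qquad
\frac{x_i^Q}{x_{i-1}}-1=\frac{(x_i-1)^Q-(x_{i-1}-1)}{x_{i-1}}\quad(i\ge2).
\]
These $m$ elements have the linearly independent orders
$Q{\bf e}_1,\dots,Q{\bf e}_m$. This proves \eqref{divisible}.

{\bf Step 3. The map $\lambda$.} The pair $(v,\nu)$ is a valuation, so
$\nu(f)\wedge\nu(1-f)=0$. For a $p$-primary torsion $\Gamma$-module $M$ we
therefore get equivariant maps, compatible with products,
\[
\nu:H^j(\bar F,M(j))=K_j^M(\bar F)\otimes M\to\ext^j\z^m\otimes M .
\]
The field $\bar F$ has cohomological dimension $m$. So the Hochschild--Serre
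spectral sequence gives maps
\[
\tr:H^{m+i}(L,M(m))\to H^i(\Gamma,H^m(\bar F,M(m)))\overset{\nu}{\to}H^i(\Gamma,M).
\]
They commute with connecting homomorphisms up to sign, since the functors
$H^j(\bar F,-)$ are exact on these modules.

Let $p^s\ge q$ be the order of $\mu_{p^\infty}(k)$. The group
$W=H^0(\Gamma,\q_p/\z_p(2))$ is finite cyclic of order at least $p^s$. The
connecting map embeds $W/qW\simeq\z/q$ in the $\z/q$-module
$H^1(\Gamma,\z/q(2))$. Choose a retraction, and let $\lambda$ be its composite with
$\tr:H^{m+1}(L,\z/q(n))\to H^1(\Gamma,\z/q(2))$. Then
\begin{equation}\label{formula}
\lambda(\beta\xi)=\pm\tr(\xi)\ \bmod qW
\qquad\text{for }\xi\in H^m(L,\q_p/\z_p(n)).
\end{equation}

{\bf Step 4. Decomposable elements.} Let $f\in L^\ast$ and $x\in N_{n-1}(L)$. By
Lemma \ref{weights}, the reduction of $x$ modulo $q$ dies over $\bar F$. So it
defines a class in $H^1(\Gamma,H^{m-1}(\bar F,\z/q(n-1)))$. The element $\tr(fx)$
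is obtained from this class, up to sign, by applying $\nu(f)\wedge\nu(-)$ to the
coefficients. It vanishes by \eqref{divisible}.

Now consider $\beta(xy)$ as in the definition. We may assume that $j\ge2$. The
elements
\[
\nu(x)\in\ext^{i-1}\z^m\otimes\mu_{p^r},\qquad
\nu(y)\in\ext^{j-1}\z^m\otimes\mu_{p^r}
\]
are $\Gamma$-invariant, so they are killed by $p^s$. We claim that $\nu(y)$ is
divisible by $q$. This is clear if $p^r\ge qp^s$. Otherwise the degree of
$L'=L(\mu_{p^r})$ over $L$ divides $q$. Taking norms and using \eqref{divisible},
we get $\nu(L'^\ast)\subseteq q\z^m$. Over $L'$ the class $y$ is a sum of symbols
of length $j-1\ge1$, and the claim follows. Hence $\tr(xy)=\nu(x)\wedge\nu(y)$ is
killed by $p^s/q$, and so lies in $qW$. By \eqref{formula},
$\lambda(\beta(xy))=0$.

{\bf Step 5. The element $\eta$.} Let $k'=k(\mu_{p^{s'}})$, with $s'$ so large
that $Q^m$ divides the ramification index of $k'/k$. The residue field of $k'$ is
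perfect, and a $p$-power of $\varpi_i$ lies in $k$. So there are $\varpi_i'\in k'$
such that $\varpi_i'/\varpi_i$ reduces to $1$. The functions
$y_i=t_i/\varpi_i'-1$ satisfy $v(y_i)=0$ and $\nu(y_i)={\bf e}_i$.

Let $\omega$ generate $H^0(k',\q_p/\z_p(2))$. Since $\mu_q\subset k$, the
extension $k'/k$ is cyclic of $p$-power degree $l$, and $\omega$ has order $l|W|$.
The norm multiplies $\omega$ by $(u^l-1)/(u-1)$ for some $u\equiv1\bmod q$. This
number is $l$ times a $p$-adic unit. So the norm of $\omega$ generates $W$.

Choose a finite extension $F_1\subset k'$ of $F_0$ with $kF_1=k'$, over which
$\omega$ and all $a_i$ and $\varpi_i'$ are defined. Put $F'=F\otimes_{F_0}F_1$.
Each $F_0$-embedding $\gamma:F_1\to\bar F_0$ gives an embedding $F'\to\bar F$ and
a valuation $v\gamma$ of $F'$. We claim that $v\gamma=v$ only if $\gamma$ is the
restriction of an element of $\Gamma$. Indeed, if $v\gamma=v$, then $\gamma$
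extends to an automorphism of $\bar\q_p$ over $\q_p$. From
$v(\gamma t_1)=v(t_1)>0$ we get $v(\gamma a_1-a_1)>N$. So $\gamma$ fixes $a_1$,
and hence $\hat k$.

By weak approximation, there is $y_1'\in F'$ with $v(y_1'-y_1)>0$ and with
$v(\gamma y_1'-1)>0$ for all $\gamma$ not coming from $\Gamma$. Put
\[
\xi={\rm cor}_{F'/F}\big(\{y_1',y_2,\dots,y_m\}\,\omega\big)
\in H^m(F,\q_p/\z_p(n)).
\]
Over $\bar F$ this class is a sum over all embeddings $\gamma$. The map $\nu$
kills the terms that do not come from $\Gamma$, and it sends each other term to
$\gamma\omega$. So $\tr(\xi)$ is the norm of $\omega$ from $k'$ to $k$. By
\eqref{formula}, $\eta=\beta\xi$ has the required property.
\end{proof}

\begin{thm}\label{lower}
Let $F$ be finitely generated over $\q$ of transcendence degree at least $n-2$.
Then $\kappa_n(F)$ has an element of order $(n-1)!/2$.
\end{thm}

\begin{proof}
Fix $p$. Take $q$ and $k_0$ from Proposition \ref{integrality}, and then $L$ and
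$\lambda$ from Proposition \ref{functional}. By Lemma \ref{onto}, there is
$y\in H_{n+1}(\GL_n,\GL_{n-1})$ such that $\lambda\bar c(y)$ is a unit. Let $e$ be
the order of the boundary of $y$ in $\kappa_n(F)$. Then $ey$ lifts to some
$z\in H_{n+1}(\GL_n)$, and
\[
e\,\lambda\bar c(y)=\lambda c_n(z)\in e_n(\z/q).
\]
So $e$ is divisible by the $p$-part of $e_n$. This holds for every $p$, and
$\kappa_n(F)$ is killed by $e_n$ by Theorem \ref{upper}.
\end{proof}

\begin{rem}
Theorems \ref{upper}, \ref{lower} and \ref{geometric} are the three parts of the
theorem in the introduction. The proof of Theorem \ref{lower} needs valuations of
mixed characteristic. We leave open whether $\kappa_n(F)$ can be nonzero for a
field of positive characteristic.
\end{rem}

\section{Proof of Lemmas \ref{key1} and \ref{key2}}

We return to the notation of Section 3. For $x\in E^\ast$, let $\tilde x$ be the
polynomial of degree less than $d$ that represents $x$. The \emph{height} of a
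rational function is the larger of the degrees of its numerator and denominator.
We use two facts repeatedly.
\begin{itemize}
\item[(c)] If $f,g\in A_<$ are polynomials of degree less than $2d$ that are
congruent modulo $\pi$, then $f/g$ is good. This holds because $(f-g)/\pi$ has
degree less than $d$.
\item[(d)] Every $x\in E^\ast$ equals $\bar f/\bar g$ with $\deg f\le d/2$ and
$\deg g<d/2$. This holds because $\bar f=x\bar g$ is a system of $d$ homogeneous
linear equations in $d+1$ unknowns.
\end{itemize}

Let $I$ be the augmentation ideal of the group ring $\z[E^\ast]$. For a nonzero
polynomial $f$ of degree less than $d$, put $\gamma_f=[\bar f]-1\in I$. With $x$,
$f$ and $g$ as in (d),
\begin{equation}\label{ideal}
[x]-1=\gamma_f-[x]\gamma_g .
\end{equation}
So the $\gamma_f$ with $\deg f\le d/2$ generate the ideal $I$. Following
\cite{Ru}, consider the additive map $c:\z[E^\ast]\to A_<$, $[x]\mapsto\tilde x$.
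The group $A_<$ is generated by $c(I)$ and the elements
\[
u_{\pi'}=\pi'/(\pi'-\pi),\qquad \pi'<\pi,\quad\deg\pi'=d .
\]
Since $I/I^2=E^\ast$, the kernel of $A_<\to E^\ast$ is generated by $c(I^2)$ and
the $u_{\pi'}$. This kernel maps onto $U$.

\begin{proof}[Proof of Lemma \ref{key1}]
(i) By the above, $U$ is spanned by the $u_{\pi'}$ and the elements
$c(\gamma_f([x]-1))$ with $\deg f\le d/2$. These have height less than $3d/2$, and
they are good by (c). The tame symbol at $\pi$ shows that the coefficient of
$(\pi)$ in any element of $\bar R_\le$ lies in $U$. For good $u$ the coefficient
in $r(u)$ is $-(u)$. This proves (i).

(ii) Call $x$ \emph{admissible} if $x$ and $1-x$ lie in $A_<$ and $x$ has height
less than $3d/2$. By the proof of (i), applied to all irreducibles before $\pi$,
the space $\bar R_<$ is spanned by the $r(x)$ with $x$ admissible.

Let $x$ be admissible, and let $y\ne x$ have height at most $d/2$ and the same
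residue as $x$. Then $y$ is admissible. The numerator of $x-y$ has degree less
than $2d$, so $x-y\in\pi A_<$. Hence the last three arguments in the five-term
relation for $x$ and $y$ are good, and
\begin{equation}\label{congruent}
r(x)\equiv r(y)\pmod G .
\end{equation}
By (d) and \eqref{congruent}, every $\bar x\in E\setminus\{0,1\}$ has an
admissible lift $x$, and the class $\varphi(\bar x)$ of $r(x)$ in $\bar R_\le/G$
does not depend on this lift.

The function $\varphi$ clearly satisfies the two-term relations of $P_2(E)$. For
the five-term relation, lift $\bar x\ne\bar y$ as in (d). The numerator of $x-y$
then has degree less than $d$. All five arguments therefore lie in $A_<$, as do
their differences from $1$, and they have height at most $d$. So they are
admissible, and the relation holds.

We obtain a map $\varphi:P_2(E)\to\bar R_\le/G$, which is onto by (i). The map
$s_\pi$ kills $G$, and $s_\pi\varphi=\delta$ is injective by hypothesis. Hence
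$s_\pi$ is injective on $\bar R_\le/G$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key2}]
Work in $U\otimes V_<$ modulo the span of the elements $(u')\otimes(-u')$ with
$u'$ good. Put
\[
\psi(u)=u\otimes(u+\epsilon),\qquad b(u,u')=u\otimes u'+u'\otimes u .
\]
Then $\psi$ is a quadratic map with polar form $b$. It vanishes on good elements,
and we must show that it is zero. Note that if $\psi$ vanishes on all differences
of members of a family, then it vanishes on the span of these differences.

For $a,a',x,x'\in E^\ast$, the element $c(([a]-[a'])([x]-[x']))$ is good by (c).
Applying the last observation twice, we get $\psi(c(\alpha\alpha'))=0$ for all
$\alpha,\alpha'\in I$. Define a bilinear map on $I^2$ by $B(y,y')=b(cy,cy')$.
Polarizing twice gives
\[
B(\alpha_1\alpha_2,\alpha_3\alpha_4)=-B(\alpha_1\alpha_4,\alpha_3\alpha_2)
\qquad(\alpha_i\in I).
\]
For $h\in\z[E^\ast]$ it follows that
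\[
B(h\alpha_1\alpha_2,\alpha_3\alpha_4)=-B(h\alpha_1\alpha_4,\alpha_3\alpha_2)
=B(\alpha_1\alpha_2,h\alpha_3\alpha_4).
\]
Thus the radical $I_0\subseteq I^2$ of $B$ is an ideal of $\z[E^\ast]$.

If $\deg f+\deg g<d$, then $c$ kills $\gamma_f\gamma_g$, so
$\gamma_f\gamma_g\in I_0$. Hence $\gamma_gI\subseteq I_0$ whenever $\deg g<d/2$.
By \eqref{ideal}, the group $I^2/I_0$ is therefore generated by the products
$\gamma_f\gamma_{f'}$ with $\deg f,\deg f'\le d/2$. For such a product,
$c(\gamma_f\gamma_{f'})=f''/(ff')$ with $\deg f''<d$. By (c), these elements and
the quotient of any two of them are good. So $B=0$, and $\psi$ vanishes on
$c(I^2)$.

It remains to include the generators $u_{\pi'}$. These and their quotients are
good by (c), so $\psi$ vanishes on their span. Given $x,y\in E^\ast$, let $g$ be
the polynomial of degree less than $d$ that represents $xy/\bar\pi'$. The two
elements
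\[
\pi'g/\widetilde{xy},\qquad \pi'g/(\tilde x\tilde y)
\]
are good by (c). In $U$ they have the form $u_{\pi'}+u_1$ and $u_{\pi'}+u_2$ with
$u_1,u_2\in c(I^2)$. Hence $b(u_{\pi'},u_1)=b(u_{\pi'},u_2)=0$. The differences
$u_1-u_2=(\tilde x\tilde y/\widetilde{xy})$ span $c(I^2)$. So $u_{\pi'}$ is
orthogonal to $c(I^2)$, and $\psi$ vanishes on all of $U$.
\end{proof}

\end{document}
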